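\documentclass[11pt]{article}

\title{The crystallographic arrangements with order dimension beyond rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\renewcommand{\arraystretch}{1.12}

\begin{document}

\maketitle

\begin{abstract}
We determine which irreducible crystallographic arrangements of rank at least four have a poset of regions whose order dimension exceeds the rank. There are exactly \(21\) of them, and eight have rank four. The smallest has \(18\) hyperplanes, and its poset of regions has dimension \(5\) for one base region and \(4\) for another. The proofs use no computer calculation of order dimension, except that we quote Poliakova's value for \(F_4\).
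\end{abstract}

\section*{Introduction}

Poliakova \cite{Poliakova} showed that the poset of regions \(P(\A,B)\) of a simplicial arrangement can have order dimension larger than its rank. Her examples are \(H_4\), which has rank four and \(60\) hyperplanes, and \(E_6\), which is crystallographic and has rank six and \(36\) hyperplanes. We give a smaller example that is both crystallographic and of rank four. It consists of the \(18\) hyperplanes
\begin{equation}
 y_0=0,\qquad y_i=0,\qquad y_i=\pm y_j,\qquad y_0\pm y_1\pm y_2\pm y_3=0
 \qquad(i,j\in\{1,2,3\},\ i\neq j),
 \label{eq:example}
\end{equation}
and has dimension \(5\) when the base region contains \((y_0,y_1,y_2,y_3)=(4,4,3,1)\). We then find all irreducible crystallographic examples of rank at least four.

Here \(P(\A,B)\) orders the regions \(R\) of a central essential real arrangement \(\A\) by inclusion of the sets \(S(R)\) of hyperplanes between \(R\) and the base region \(B\). Its dimension is the least number of chains whose product contains it as a subposet. This number is never below the rank \cite[Proposition~3.1]{Reading2003}. A simplicial arrangement is \emph{crystallographic} if its normal vectors can be scaled so that, for each region, all of them are integer combinations of the normals to the walls of that region \cite{Cuntz}. Restrictions of Weyl arrangements to flats have this property. We write \((E_n,T)\) for the restriction of \(E_n\) to a flat whose pointwise stabilizer has type \(T\). We call an arrangement \emph{classical} if it is of type \(A_n\), or arises from \(D_n\) by adding any set of coordinate hyperplanes. Arrangements are considered up to linear isomorphism.

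\begin{maintheorem}
Let \(\A\) be an irreducible crystallographic arrangement of rank \(n\geq4\), other than \(F_4\). If \(\A\) is classical, \((E_6,A_2)\) or \((E_6,2A_1)\), then \(\dim P(\A,B)=n\) for every region \(B\). In all other cases, \(\dim P(\A,B)>n\) for some region \(B\).
\end{maintheorem}

The second case comprises \(21\) arrangements, which occur in every rank from \(4\) to \(8\). For \(F_4\) the base region is immaterial, and a computer calculation reported in \cite{Poliakova} gives dimension \(4\). With that value the list is complete.

Equality of dimension and rank is due to Flath \cite{Flath} in type \(A\), and to Reading \cite{ReadingLattice,Reading2003} in types \(B\) and \(D\). Reading raised the question for all simplicial arrangements \cite[Problem~9.3]{Reading2016}, and Segovia raised it for lattices coming from polytopes \cite[Question~5.5]{Segovia}. The bounds \(\dim W(H_4)\geq5\) and \(\dim W(E_6)\geq7\) for weak orders are the theorems of \cite{Poliakova}, which also records that Segovia found an obstruction for \(H_4\) independently. The same note reports the computed values \(\dim W(E_6)=8\) and \(10\leq\dim W(E_7)\leq11\). It asks when dimension equals rank, and how fast the dimension can grow. The Main Theorem addresses the first question within the crystallographic class, and Corollary~\ref{cor:growth} answers the second within that class.

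Our lower bounds follow the plan of \cite{Poliakova}: fix the colors of a clique indexed by the simple roots, and propagate colors through a small incompatibility graph. The pentagon at the start of Table~\ref{tab:second} is taken from her \(E_6\) obstruction. We use Reading's shards \cite{ReadingLattice,Reading2003} as vertices, in place of pairs of reduced words. An edge is then certified by a single point of \(\R^4\), and an obstruction for one restriction passes to all larger ones. This graph is a geometric form of the canonical join graph \cite{Barnard}, whose chromatic number Segovia related to dimension for extremal lattices \cite{Segovia}. Our upper bounds use Reading's lexicographic embeddings \cite[Section~4]{Reading2003}, with the extra freedom of distributing the shards of one hyperplane among several coordinates.

We do not improve the known numerical bounds for \(W(E_7)\) and \(W(E_8)\), and we do not treat rank three. The following refinement of the Main Theorem is also left open.

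{\bf Question.} For each of the \(21\) arrangements, which base regions give dimension larger than the rank?

\section{Preliminaries}
\subsection{Shards and restrictions of Weyl arrangements}

Describe \((\A,B)\) by a finite set \(\Psi\) of linear forms, positive on the interior of \(B\), whose kernels are the hyperplanes. We call these forms \emph{roots}, and allow proportional ones. A root \(\gamma\) \emph{cuts} a root \(\beta\) if they are not proportional and \(\beta=s\gamma+t\gamma'\) with \(\gamma'\in\Psi\) and \(s,t>0\). The \emph{shards} of \(\beta\) are the connected components of \(\ker\beta\) after the kernels of all roots cutting \(\beta\) are removed. Thus a shard is specified by the signs of the cutting roots.

Let \(\Phi\) be the root system \(E_n\), with simple roots \(\alpha_1,\ldots,\alpha_n\) numbered as in \cite{Bourbaki}. The diagram is the path \(1,3,4,\ldots,n\), with \(2\) joined to \(4\). Use \(v_i=\alpha_i(v)\) as coordinates. For \(I\subseteq\{1,\ldots,n\}\) with complement \(J\), identify \(\R^I\) with the flat on which \(v_j=0\) for all \(j\in J\). Let \(\Psi(E_n,I)\) be the set of nonzero restrictions to \(\R^I\) of positive roots. It is computed by erasing the coefficients indexed by \(J\). It defines the simplicial arrangement \((E_n,T)\), where \(T\) is the type of \(J\). The positive orthant is a region, and we write \(P(E_n,I)\) for the poset of regions based there. Each region of a restriction is a face of the Weyl arrangement, and so is conjugate to a face of the fundamental chamber. Hence every poset of regions of \((E_n,T)\) is isomorphic to some \(P(E_n,I)\) with \(J\) of type \(T\).

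For \(v\in\R^I\), let \(\Phi_v\) be the subsystem of \(\Phi\) vanishing at \(v\). Its simple roots are those of its positive roots that are not sums of two others. They include all \(\alpha_j\) with \(j\in J\). The remaining ones restrict to linearly independent forms on \(\R^I\), and each element of \(\Psi=\Psi(E_n,I)\) vanishing at \(v\) is a nonnegative integer combination of these forms.

If \(v\) is generic in a hyperplane \(H\) of the restriction, write \(\Phi_H=\Phi_v\). This system has exactly one simple root \(\hat\beta\) besides the \(\alpha_j\), \(j\in J\). Its restriction \(\beta\) is the smallest element of \(\Psi\) with kernel \(H\). We always represent \(H\) by this \(\beta\).

\begin{lemma}
\label{lem:shards}
For \(v\in H=\ker\beta\), the following are equivalent.
\begin{enumerate}
\item[(i)] The point \(v\) lies in a shard of \(\beta\).
\item[(ii)] No \(\gamma\in\Psi\) with \(\beta-\gamma\in\Psi\) vanishes at \(v\).
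\item[(iii)] The root \(\hat\beta\) is simple in \(\Phi_v\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\gamma,\beta-\gamma\in\Psi\), then \(\gamma\) is not proportional to \(\beta\), by minimality of \(\beta\). So \(\gamma\) cuts \(\beta\), and (i) implies (ii).

Suppose that \(\hat\beta\) is a sum of two positive roots of \(\Phi_v\). They do not both belong to \(\Phi_H\), where \(\hat\beta\) is simple, and therefore neither does. Their restrictions are then nonzero, vanish at \(v\), and add up to \(\beta\). So (ii) implies (iii).

Under (iii), \(\beta\) spans an extreme ray of the cone generated by the elements of \(\Psi\) vanishing at \(v\). Hence no root cutting \(\beta\) vanishes at \(v\), which is (i).
\end{proof}

So the shards can be read off from the decompositions \(\beta=\gamma+\gamma'\) in \(\Psi\). When \(|I|=4\), we call the coordinates \(a,b,c,d\), in increasing order of the nodes. We write \(I\), roots and points as strings of digits, with a bar for a minus sign. For instance, \(0121\) is the root \(b+2c+d\), and \((001\bar2)\) is the point \((0,0,1,-2)\). Table~\ref{tab:roots}, obtained from the lists of positive roots in \cite{Bourbaki}, contains the sets needed for the lower bounds.

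\begin{table}[ht]
\centering
\small
\begin{tabular}{ll>{\raggedright\arraybackslash}p{10.6cm}}
\hline
\((E_n,I)\) & type of \(J\) & elements of \(\Psi(E_n,I)\) other than \(1000,0100,0010,0001\)\\
\hline
\((E_7,1267)\) & \(A_3\) & 1100, 1010, 0110, 0011, 1110, 1011, 0111, 1111, 0121, 1121, 1210, 1211, 1221, 2221\\
\((E_8,1278)\) & \(A_4\) & the preceding row and 1200, 2210, 2211, 1321, 2321, 2331, 2332\\
\((E_6,1236)\) & \(A_2\) & 1010, 0110, 0101, 0011, 1110, 1011, 0111, 1111, 1120, 1121, 1221\\
\((E_7,1236)\) & \(A_2+A_1\) & the preceding row and 0112, 1112, 1122, 1222, 1232, 2232\\
\((E_7,1246)\) & \(3A_1\) & 1010, 0110, 0011, 1110, 1011, 0111, 1111, 0120, 0121, 0122, 1120, 1121, 1122, 1131, 1132, 1231, 1232, 1242, 2242\\
\((E_8,1467)\) & \(4A_1\) & 1100, 0110, 0011, 1110, 0111, 1111, 0200, 0210, 0211, 0221, 0222, 1200, 1210, 1211, 1221, 1222, 1310, 1311, 1321, 1322, 1332, 1421, 1422, 1432, 1532, 2421, 2422, 2432, 2532, 2632, 2642, 2643\\
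\hline
\end{tabular}
\caption{Restricted roots.}
\label{tab:roots}
\end{table}

The substitution \(y_0=b+2c+d\), \(y_1=a+b+c+d\), \(y_2=a+b+c\), \(y_3=b\) turns \eqref{eq:example} into the first row. So the example of the introduction is \(P(E_7,1267)\).

\subsection{Lower bounds from graph coloring}
\label{subsec:coloring}

Let \(\Gamma(E_n,I)\) be the graph whose vertices are the shards of \(\Psi(E_n,I)\), two distinct shards being adjacent when they have a common point.

\begin{lemma}
\label{lem:coloring}
\(\chi(\Gamma(E_n,I))\leq\dim P(E_n,I)\).
\end{lemma}

\begin{proof}
The poset of regions of a simplicial arrangement is a semidistributive lattice \cite{BEZ,ReadingLattice}. For a cover \(x\lessdot y\), semidistributivity makes the set \(\{z:z\leq y,\ z\nleq x\}=\{z:x\vee z=y\}\) closed under meets. So it has a least element \(j\). Dually, \(\{z:z\geq x,\ z\ngeq y\}\) has a greatest element \(m\). The hyperplane between \(x\) and \(y\) belongs to \(S(j)\) and not to \(S(m)\), so \(j\nleq m\).

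For \(v\in\R^I\), let \(R_v\) be the region entered by moving slightly from \(v\) in the direction \((1,\ldots,1)\). Then \(S(R_v)\) consists of the kernels of the roots negative at \(v\). Suppose that \(v\) lies in a shard \(\Sigma\) of \(\beta\). By Lemma~\ref{lem:shards}, \(\beta\) is extreme among the roots vanishing at \(v\), so \(\ker\beta\) is a wall of \(R_v\). Crossing it gives a cover \(R_v\lessdot R_{v,\beta}\), and hence a pair \((j,m)\).

This pair depends only on \(\Sigma\). Indeed, let \(w\in\Sigma\) be close to \(v\), with pair \((j',m')\). Then \(R_v\leq R_w\) and \(R_{v,\beta}\leq R_{w,\beta}\). We have \(j\leq R_{w,\beta}\) and \(\ker\beta\in S(j)\), so \(j'\leq j\). It follows that \(j'\leq R_{v,\beta}\), and minimality of \(j\) gives \(j=j'\). Dually \(m=m'\). Since \(\Sigma\) is connected, the pair is constant on it. Denote it by \((j_\Sigma,m_\Sigma)\).

If \(v\) also lies in a shard \(\Sigma'\) of another root \(\gamma\), then \(R_{v,\beta}\) is above \(R_v\) and not above \(R_{v,\gamma}\). Thus \(j_\Sigma\leq R_{v,\beta}\leq m_{\Sigma'}\), and likewise \(j_{\Sigma'}\leq m_\Sigma\). Given an embedding of the poset into a product of chains, color \(\Sigma\) by a coordinate \(\eta\) with \(\eta(m_\Sigma)<\eta(j_\Sigma)\). Adjacent shards of the same color would give
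\[
 \eta(m_\Sigma)<\eta(j_\Sigma)\leq\eta(m_{\Sigma'})<\eta(j_{\Sigma'})\leq\eta(m_\Sigma),
\]
which is impossible.
\end{proof}

No root cuts a coordinate form, so every coordinate hyperplane is a single shard. These \emph{coordinate shards} form a clique of size \(|I|\).

\begin{lemma}
\label{lem:monotone}
Let \(6\leq m\leq n\leq8\), \(I'\subseteq\{1,\ldots,m\}\) and \(I'\subseteq I\subseteq\{1,\ldots,n\}\). There is a graph homomorphism \(\Gamma(E_m,I')\to\Gamma(E_n,I)\) sending each shard to a shard that contains it, and
\[
 \chi(\Gamma(E_n,I))-|I|\ \geq\ \chi(\Gamma(E_m,I'))-|I'|.
\]
\end{lemma}

\begin{proof}
Let \(\Sigma\subseteq\R^{I'}\subseteq\R^I\) be a shard of \(\beta\in\Psi(E_m,I')\), and let \(v\in\Sigma\). The root \(\hat\beta\) is simple in the subsystem of \(E_m\) vanishing at \(v\). It remains simple in the subsystem of \(E_n\) vanishing at \(v\), since two positive roots with sum in \(E_m\) both lie in \(E_m\). In particular it is the distinguished simple root of the hyperplane \(H=\ker\hat\beta\cap\R^I\). By Lemma~\ref{lem:shards} and connectedness, \(\Sigma\) lies in one shard of \(H\).

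Since \(H\cap\R^{I'}=\ker\beta\), distinct hyperplanes stay distinct, and this map is a homomorphism. The coordinate shards indexed by \(I\setminus I'\) contain \(\R^{I'}\). They are therefore adjacent to each other and to every shard in the image, and require \(|I\setminus I'|\) further colors.
\end{proof}

Tables~\ref{tab:first}--\ref{tab:fourth} are read as follows. Row \(i\) gives a root \(\beta_i\) and inequalities defining a shard \(\Sigma_i\) inside \(\ker\beta_i\). These inequalities fix the signs of the summands in all decompositions of \(\beta_i\) within Table~\ref{tab:roots}. The row also gives a point \(v_i\in\Sigma_i\). An entry \(j\colon v\) in the last column means \(v\in\Sigma_i\cap\Sigma_j\), where \(\Sigma_{-j}=-\Sigma_j\).

In a \(4\)-coloring, we call the colors of the coordinate shards \(a=0\), \(b=0\), \(c=0\), \(d=0\) respectively \(A,B,C,D\). We use two rules without further mention. First, \(\Sigma_i\) has the color of a nonzero coordinate of \(v_i\), because it meets the other coordinate shards at \(v_i\). Second, \(\Sigma\mapsto-\Sigma\) is an automorphism of the graph fixing the coordinate shards. So the negative of an edge is an edge, and a color forced on \(\Sigma\) in every \(4\)-coloring is also forced on \(-\Sigma\).

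\subsection{Upper bounds from lists of roots}

The next lemma holds for any \((\A,B)\) and \(\Psi\). Its proof is Reading's argument \cite[Section~4]{Reading2003}, applied to one shard at a time. We say that an ordered list of roots \emph{serves} a shard \(\Sigma\) of \(\beta\) if it contains \(\beta\) and no earlier entry vanishes anywhere on \(\Sigma\). If all earlier entries cut \(\beta\), the list serves every shard of \(\beta\).

\begin{lemma}
\label{lem:lists}
If every shard is served by one of \(k\) lists, then \(\dim P(\A,B)\leq k\).
\end{lemma}

\begin{proof}
For each list, map a region \(R\) to the binary word recording which entries are negative on the interior of \(R\). Order the words lexicographically. This gives \(k\) order-preserving maps to chains. For \(R\nleq R'\), we must find one of them, \(\eta\), with \(\eta(R)>\eta(R')\).

Choose \(Q\leq R\) minimal with \(Q\nleq R'\), and then \(M\geq R'\) maximal with \(Q\nleq M\). A lower cover of \(Q\) is below \(M\), and an upper cover of \(M\) is above \(Q\). Hence \(S(Q)\setminus S(M)\) is a single hyperplane \(\ker\beta\), which is a wall of both regions. Take \(v\) and \(w\) in the relative interiors of the corresponding facets of \(Q\) and \(M\).

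If \(\beta=s\gamma+t\gamma'\) is a cut, exactly one of \(\gamma,\gamma'\) is negative at \(v\). Its kernel lies in \(S(Q)\), hence in \(S(M)\), so it is also negative at \(w\). Thus \(v\) and \(w\) lie in the same shard. For a list serving this shard, the words of \(Q\) and \(M\) first differ at \(\beta\). Therefore \(\eta(R)\geq\eta(Q)>\eta(M)\geq\eta(R')\).
\end{proof}

\section{The lower bounds}

\begin{theorem}
\label{thm:first}
The graphs \(\Gamma(E_7,1267)\) and \(\Gamma(E_8,1278)\) are not \(4\)-colorable.
\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rllll}
\hline
\(i\) & \(\beta_i\) & inequalities & \(v_i\) & neighbors\\
\hline
1 & 1011 & \(a>0>d\) & \((100\bar1)\) & \\
2 & 0111 & \(b>0>d\) & \((010\bar1)\) & \(1\colon(110\bar1)\)\\
3 & 1100 & \(b>0\) & \((\bar1100)\) & \(2\colon(\bar110\bar1)\);\quad \(-1\colon(\bar1101)\)\\
4 & 1010 & \(c>0\) & \((\bar1010)\) & \(3\colon(\bar1110)\)\\
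5 & 0121 & \(c>0>c+d\) & \((001\bar2)\) & \(4\colon(\bar101\bar2)\);\quad \(1\colon(101\bar2)\)\\
6 & 0110 & \(b>0\) & \((01\bar10)\) & \(3\colon(\bar11\bar10)\);\quad \(-4\colon(11\bar10)\)\\
7 & 0011 & \(c>0\) & \((001\bar1)\) & \(-6\colon(0\bar11\bar1)\)\\
8 & 0121 & \(0>c,\ c+d\) & \((02\bar10)\) & \(3\colon(\bar22\bar10)\)\\
9 & 1110 & \(b>0>a,\ c\) & \((\bar12\bar10)\) & \(8\colon(\bar12\bar10)\);\quad \(-1\colon(\bar12\bar12)\)\\
10 & 1211 & \(b,\ a+b>0>d\) & \((010\bar2)\) & \(9\colon(\bar12\bar1\bar2)\);\quad \(5\colon(011\bar3)\)\\
11 & 1110 & \(b,\ c>0>a\) & \((\bar2110)\) & \(5\colon(\bar211\bar3)\);\quad \(-1\colon(\bar2111)\)\\
\hline
12 & 1211 & \(b>0>a+b,\ d\) & \((\bar320\bar1)\) & \(7,11\colon(\bar211\bar1)\);\quad \(4\colon(\bar212\bar2)\)\\
13 & 1200 & \(b>0\) & \((\bar2100)\) & \(-1,11\colon(\bar2111)\)\\
\hline
\end{tabular}
\caption{Shards for \((E_7,1267)\) (omit row 13) and for \((E_8,1278)\) (omit row 12).}
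\label{tab:first}
\end{table}

\begin{proof}
We use Table~\ref{tab:first}. Rows 1--11 describe shards in both arrangements. Indeed, the only additional decomposition of these roots in \(\Psi(E_8,1278)\) is \(1211=1200+0011\), and \(a+2b\) is positive on \(\Sigma_{10}\).

Consider a \(4\)-coloring of either graph. If \(\Sigma_1\) had color \(D\), then \(\Sigma_2,\Sigma_3,\Sigma_4,\Sigma_5\) would in turn have colors \(B,A,C,D\). This is impossible, since \(\Sigma_5\) meets \(\Sigma_1\). So \(\pm\Sigma_1\) have color \(A\). The following colors are now forced, from left to right:
\[
\begin{array}{c|ccccccccc}
 i & 3&6&4&7&8&9&10&5&11\\ \hline
 \pm\Sigma_i & B&C&A&D&C&B&D&C&B
\end{array}
\]
In \(\Gamma(E_7,1267)\), the shard \(\Sigma_{12}\) needs one of the colors \(A,B,D\), but it meets \(\Sigma_4\), \(\Sigma_{11}\) and \(\Sigma_7\). In \(\Gamma(E_8,1278)\), the shard \(\Sigma_{13}\) needs \(A\) or \(B\), but it meets \(-\Sigma_1\) and \(\Sigma_{11}\).
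\end{proof}

\begin{theorem}
\label{thm:second}
The graph \(\Gamma(E_7,1236)\) is not \(4\)-colorable, and the graph \(\Gamma(E_6,12356)\) is not \(5\)-colorable.
\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rllll}
\hline
\(i\) & \(\beta_i\) & inequalities & \(v_i\) & neighbors\\
\hline
1 & 1011 & \(a>0>d\) & \((100\bar1)\) & \\
2 & 1110 & \(a>0>b\) & \((1\bar100)\) & \(1\colon(1\bar10\bar1)\)\\
3 & 0101 & \(d>0\) & \((0\bar101)\) & \(2\colon(1\bar101)\);\quad \(-1\colon(\bar1\bar101)\)\\
4 & 0011 & \(d>0\) & \((00\bar11)\) & \(3\colon(0\bar1\bar11)\)\\
5 & 1120 & \(a+c>0>c\) & \((20\bar10)\) & \(4\colon(20\bar11)\);\quad \(1\colon(20\bar1\bar1)\)\\
6 & 0112 & \(0>d,\ c+d\) & \((020\bar1)\) & \(1\colon(120\bar1)\)\\
7 & 1221 & \(b,\ b+c,\ b+d,\ b+c+d>0\) & \((\bar2100)\) & \(6\colon(\bar320\bar1)\)\\
8 & 1112 & \(d,\ b+d>0>a\) & \((\bar2001)\) & \(7\colon(\bar3101)\);\quad \(4\colon(\bar10\bar11)\)\\
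9 & 0110 & \(b>0\) & \((01\bar10)\) & \(4\colon(01\bar11)\);\quad \(-3\colon(01\bar1\bar1)\)\\
\hline
\end{tabular}
\caption{Shards for \((E_7,1236)\). Rows 1--5 are also shards for \((E_6,1236)\).}
\label{tab:second}
\end{table}

\begin{proof}
We use Table~\ref{tab:second}. In a \(4\)-coloring of \(\Gamma(E_7,1236)\), color \(A\) on \(\Sigma_1\) would give \(\Sigma_2,\Sigma_3,\Sigma_4,\Sigma_5\) the colors \(B,D,C,A\), although \(\Sigma_5\) meets \(\Sigma_1\). So \(\pm\Sigma_1\) have color \(D\), and we obtain
\[
\begin{array}{c|ccccc}
 i & 3&6&7&8&4\\ \hline
 \pm\Sigma_i & B&B&A&D&C
\end{array}
\]
The shard \(\Sigma_9\) needs \(B\) or \(C\), but it meets \(-\Sigma_3\) and \(\Sigma_4\).

The second assertion is Poliakova's \(E_6\) argument, in which the color of node \(4\) plays no part. Suppose that \(\Gamma(E_6,12356)\) has a \(5\)-coloring, and name the colors after the nodes. Lemma~\ref{lem:monotone} carries the pentagon \(\Sigma_1,\ldots,\Sigma_5\) of \(\Gamma(E_6,1236)\) into this graph, and the image of \(\Sigma_i\) still contains \(v_i\). As above, the image \(\Sigma\) of \(\Sigma_1\) has color \(6\) in every \(5\)-coloring, and so does \(-\Sigma\).

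The subsystem vanishing at the point of row 1 has rank five, and \(\alpha_2,\ldots,\alpha_5\) are among its simple roots. By Lemma~\ref{lem:shards}, \(\Sigma\) is the only noncoordinate shard through this point. The diagram automorphism of \(E_6\) negates the point, so it sends \(\Sigma\) to \(-\Sigma\). It also exchanges the nodes \(1\) and \(6\). Hence \(-\Sigma\) has color \(1\) in every \(5\)-coloring, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:third}
The graph \(\Gamma(E_7,1246)\) is not \(4\)-colorable.
\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rllll}
\hline
\(i\) & \(\beta_i\) & inequalities & \(v_i\) & neighbors\\
\hline
1 & 1011 & \(a>0>d\) & \((100\bar1)\) & \\
2 & 1110 & \(b>0>a\) & \((\bar1100)\) & \(-1\colon(\bar1101)\)\\
3 & 0111 & \(b>0>d\) & \((010\bar1)\) & \(1\colon(110\bar1)\);\quad \(2\colon(\bar110\bar1)\)\\
4 & 0120 & \(0>c\) & \((02\bar10)\) & \(2,3\colon(\bar12\bar1\bar1)\)\\
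5 & 1010 & \(0>c\) & \((10\bar10)\) & \(4\colon(12\bar10)\)\\
6 & 0011 & \(0>c\) & \((00\bar11)\) & \(4\colon(02\bar11)\)\\
7 & 1111 & \(b>0>a,\ d\) & \((\bar120\bar1)\) & \(-5,-6\colon(\bar111\bar1)\)\\
8 & 0122 & \(0>d,\ c+d\) & \((020\bar1)\) & \(7\colon(\bar120\bar1)\);\quad \(1\colon(120\bar1)\)\\
9 & 1120 & \(a+c>0>c\) & \((20\bar10)\) & \(1\colon(20\bar1\bar1)\)\\
10 & 0121 & \(c+d>0>c\) & \((00\bar12)\) & \(9\colon(20\bar12)\)\\
11 & 1122 & \(d,\ c+d>0>a+c+d\) & \((\bar2001)\) & \(10\colon(\bar20\bar12)\)\\
12 & 1131 & \(c,\ c+d,\ b+2c>0>a+c\) & \((\bar3010)\) & \(11\colon(\bar4011)\)\\
13 & 0110 & \(c>0\) & \((0\bar110)\) & \(12\colon(\bar2\bar110)\)\\
14 & 1111 & \(d>0>a,\ b\) & \((\bar1\bar102)\) & \(-5,13\colon(\bar1\bar111)\);\quad \(10\colon(\bar1\bar1\bar13)\)\\
\hline
\end{tabular}
\caption{Shards for \((E_7,1246)\).}
\label{tab:third}
\end{table}

\begin{proof}
We use Table~\ref{tab:third}. Suppose that a \(4\)-coloring gives \(\Sigma_4\) color \(B\). Then \(\Sigma_2,-\Sigma_1,-\Sigma_3\) have colors \(A,D,B\), and \(\Sigma_3,\Sigma_1,-\Sigma_2\) have colors \(D,A,B\). This is impossible, since \(-\Sigma_2\) meets \(-\Sigma_3\). So \(\pm\Sigma_4\) have color \(C\), and we obtain
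\[
\begin{array}{c|cccccccccc}
 i & 5&6&7&8&1&9&10&11&12&13\\ \hline
 \pm\Sigma_i & A&D&B&D&A&C&D&A&C&B
\end{array}
\]
The shard \(\Sigma_{14}\) needs one of \(A,B,D\), but it meets \(-\Sigma_5\), \(\Sigma_{13}\) and \(\Sigma_{10}\).
\end{proof}

\begin{theorem}
\label{thm:fourth}
The graph \(\Gamma(E_8,1467)\) is not \(4\)-colorable.
\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rllll}
\hline
\(i\) & \(\beta_i\) & inequalities & \(v_i\) & neighbors\\
\hline
1 & 0221 & \(c,\ b+c>0>c+d\) & \((001\bar2)\) & \\
2 & 1110 & \(c>0>a\) & \((\bar1010)\) & \(1\colon(\bar101\bar2)\)\\
3 & 1111 & \(a>0>d,\ c+d\) & \((100\bar1)\) & \(1\colon(101\bar2)\)\\
4 & 1200 & \(b>0\) & \((\bar2100)\) & \(2\colon(\bar2110)\);\quad \(-3\colon(\bar2101)\)\\
5 & 0210 & \(b>0\) & \((01\bar20)\) & \(4\colon(\bar21\bar20)\);\quad \(-2\colon(11\bar20)\)\\
6 & 0011 & \(c>0\) & \((001\bar1)\) & \(-5\colon(0\bar12\bar2)\)\\
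7 & 0211 & \(b>0>d\) & \((010\bar2)\) & \(4\colon(\bar210\bar2)\)\\
8 & 1222 & \(a>0>d,\ c+d\) & \((200\bar1)\) & \(7\colon(210\bar2)\)\\
9 & 1310 & \(a+2b>0>b\) & \((3\bar100)\) & \(8\colon(6\bar20\bar1)\)\\
10 & 1422 & \(b,\ b+c+d>0>d\) & \((\bar620\bar1)\) & \(6,-9\colon(\bar411\bar1)\);\quad \(2\colon(\bar413\bar3)\)\\
\hline
\end{tabular}
\caption{Shards for \((E_8,1467)\).}
\label{tab:fourth}
\end{table}

\begin{proof}
We use Table~\ref{tab:fourth}. In a \(4\)-coloring, color \(C\) on \(\Sigma_2\) would give \(\Sigma_1,\Sigma_3,-\Sigma_4,-\Sigma_5\) the colors \(D,A,B,C\), although \(-\Sigma_5\) meets \(\Sigma_2\). So \(\pm\Sigma_2\) have color \(A\), and we obtain
\[
\begin{array}{c|cccccc}
 i & 4&5&6&7&8&9\\ \hline
 \pm\Sigma_i & B&C&D&D&A&B
\end{array}
\]
The shard \(\Sigma_{10}\) needs one of \(A,B,D\), but it meets \(\Sigma_2\), \(-\Sigma_9\) and \(\Sigma_6\).
\end{proof}

\section{The upper bounds}

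\begin{theorem}
\label{thm:classical}
If \(\A\) is classical of rank \(n\), then \(\dim P(\A,B)=n\) for every \(B\).
\end{theorem}

\begin{proof}
In type \(A_n\) we may take \(B\) to be \(x_0<x_1<\cdots<x_n\). Use the \(n\) lists \(x_j-x_{j-1},\ldots,x_j-x_0\), for \(1\leq j\leq n\).

In the other cases, \(B\) contains a chamber of type \(B_n\). After a signed permutation of the coordinates, it contains \(0<x_1<\cdots<x_n\). The roots may then be taken to be \(x_j\pm x_i\) for \(i<j\), and \(2x_j\) for \(j\) in some set \(K\). Use the \(n\) lists
\[
 x_j-x_{j-1},\ \ldots,\ x_j-x_1,\ \ 2x_j,\ \ x_j+x_{j+1},\ \ldots,\ x_j+x_n,
\]
omitting \(2x_j\) if \(j\notin K\).

In both cases every root appears, and any entry minus an earlier entry of its list is a root. So earlier entries cut later ones, and Lemma~\ref{lem:lists} applies.
\end{proof}

\begin{theorem}
\label{thm:e6}
If \(\A\) is \((E_6,A_2)\) or \((E_6,2A_1)\), then \(\dim P(\A,B)=4\) for every \(B\).
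\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\hline
\(I\) & first and second list & third and fourth list\\
\hline
1236 & 1000, 1010, 1110, 1111 & 0010, 0110, 1120, 1121\\
     & 0100, 0101, 0111, 1221 & 0001, 0011, 1011\\
\hline
1356 & 1000, 1100, 1110 & 0010, 0011, 0121, 1121, 1221\\
     & 0100, 0110, 1210 & 0001, 0111, 1111, 1211\\
\hline
2456 & 1000, 1100, 1110, 1111, 2321 & 0010, 0110, 1221\\
     & 0100, 1210, 1211, 1321 & 0001, 0011, 0111\\
\hline
1235 & 1000, 1010, 1011, 1111 & 0010, 0011, 0111, 1121, 1122\\
     & 0100, 0110, 1110, 1222 & 0001, 0101, 0112, 1112\\
\hline
1456 & 1000, 1100, 1111, 1211 & 0010, 0110, 1110, 1221\\
     & 0100, 0210, 1210, 1321 & 0001, 0011, 0111, 0211, 0221\\
\hline
2345 & 1000, 1010, 1110, 2232 & 0010, 0110, 1121, 1232\\
     & 0100, 0111, 1111, 1221, 1222 & 0001, 0011, 1011, 1122\\
\hline
3456 & 1000, 2210, 2211, 2221 & 0010, 0110, 1110, 1221\\
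     & 0100, 1100, 1210, 1211, 2321 & 0001, 0011, 0111, 1111\\
\hline
2346 & 1000, 1010, 1011, \textbf{1111}, 2231 & 0010, 1120, 1121, 1231\\
     & 0100, 0110, 1110, 1220, \textbf{1111}, 1221 & 0001, 0011, 0111, \textbf{1111}\\
\hline
1246 & 1000, 1010, 1110, 1120, 1121, \textbf{1131} & 0010, 0110, 0120, 0121, \textbf{1131}\\
     & 0100, 0111, 1111, 1231 & 0001, 0011, 1011, \textbf{1131}\\
\hline
\end{tabular}
\caption{Four lists for each \(\Psi(E_6,I)\).}
\label{tab:lists}
\end{table}

\begin{proof}
We must treat \(P(E_6,I)\) for all \(I\) of size four. Up to the diagram automorphism there are nine such sets. For each of them, Table~\ref{tab:lists} distributes all of \(\Psi(E_6,I)\) among four lists. An entry not printed in bold, minus any earlier entry of its list, is a root or twice a root. So all its shards are served, and only the two bold roots remain.

Let \(I=2346\). On a shard of \(1111\), the cutting roots \(a,b,d\) have constant nonzero signs. The earlier entries that do not cut \(1111\) are \(1010\) in the first list, \(0110\) and \(1220\) in the second, and \(0011\) in the fourth. On the hyperplane \(a+b+c+d=0\), these equal
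\[
 -(b+d),\qquad -(a+d)\ \text{ and }\ {-(a+2d)},\qquad -(a+b),
\]
respectively. Two of \(a,b,d\) have the same sign, so one of the three lists serves the shard.

Let \(I=1246\). On a shard of \(1131\), the cutting roots \(c\), \(x=a+c\) and \(y=c+d\) have constant nonzero signs. The earlier entries that do not cut \(1131\) are \(1000\) and \(1110\) in the first list, \(0110\) in the third, and \(0001\) in the fourth. On the hyperplane \(a+b+3c+d=0\), these equal
\[
 x-c\ \text{ and }\ {-(c+y)},\qquad -(x+y),\qquad y-c,
\]
respectively. If \(y\) and \(c\) have opposite signs, the fourth list serves the shard. If they agree and \(x\) has the other sign, the first list does. If all three signs agree, the third list does.

Lemma~\ref{lem:lists} now gives \(\dim P(E_6,I)\leq4\) in all cases.
\end{proof}

\begin{theorem}
\label{thm:example}
The arrangement \eqref{eq:example} has posets of regions of two different dimensions: \(\dim P(E_7,1267)=5\) and \(\dim P(E_7,1567)=4\).
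\end{theorem}

\begin{proof}
In both cases \(J\) has type \(A_3\), and all flats of this type are conjugate. The set \(\Psi(E_7,1267)\) is the union of the five lists
\begin{gather*}
 (1000,1010,1011,1121,2221),\qquad (0100,1100,1110,1210,1221),\\
 (0010,0110,0121),\qquad (0001,0011,0111,1111),\qquad (1211).
\end{gather*}
The set \(\Psi(E_7,1567)\) equals \(\Psi(E_6,1456)\cup\{2321\}\). For it, take the four lists of Table~\ref{tab:lists} and append \(2321\) to the first. In each of these lists, any entry minus an earlier entry is a root or twice a root. So Lemma~\ref{lem:lists} gives both upper bounds. The lower bound \(5\) follows from Theorem~\ref{thm:first} and Lemma~\ref{lem:coloring}.
\end{proof}

\section{The classification}

We use the classification of Cuntz and Heckenberger \cite[Theorem~1.1]{CuntzHeckenberger}: the irreducible crystallographic arrangements of rank at least three are the classical ones and \(74\) others, of ranks \(3\) to \(8\). By Cuntz and Lentner \cite[Theorem~3.7]{CuntzLentner}, each one of rank at least four is a Weyl arrangement or the restriction of one to a flat.

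\begin{proof}[Proof of the Main Theorem]
The first assertion is given by Theorems~\ref{thm:classical} and~\ref{thm:e6}.

Restrictions of the Weyl arrangements of types \(A\), \(B\) and \(D\) are classical \cite[Section~6.4]{OrlikTerao}. So in the second assertion, \(\A\) is the restriction of \(E_6\), \(E_7\) or \(E_8\) to a flat of dimension at least four, possibly the whole space. The orbits of flats are listed in \cite[Appendix~C]{OrlikTerao}. In these dimensions an orbit is determined by its type, except that \(E_7\) has two orbits of type \(3A_1\). One of the two, given by \(J=\{2,5,7\}\), yields \(F_4\), as does \((E_8,D_4)\). The other is given by \(J=\{3,5,7\}\), which yields \(22\) hyperplanes by Table~\ref{tab:roots}.

Table~\ref{tab:all} lists the \(21\) remaining cases. For each, it names a pair \((E_m,I')\) that satisfies \(\chi(\Gamma(E_m,I'))>|I'|\) by one of Theorems~\ref{thm:first}--\ref{thm:fourth}. Every type \(T\) in a row is the type of some subset \(J\) of the displayed complement of \(I'\). The complement \(I\) of this \(J\) contains \(I'\), so Lemmas~\ref{lem:coloring} and~\ref{lem:monotone} give \(\dim P(E_r,I)>|I|\).
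\end{proof}

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\hline
\(E_r\) & \((E_m,I')\) & \(\{1,\ldots,r\}\setminus I'\) & types \(T\)\\
\hline
\(E_6\) & \((E_6,12356)\) & \(\{4\}\) & \(\varnothing,\ A_1\)\\
\hline
\(E_7\) & \((E_7,1267)\) & \(\{3,4,5\}\) & \(\varnothing,\ A_1,\ 2A_1,\ A_2,\ A_3\)\\
        & \((E_7,1236)\) & \(\{4,5,7\}\) & \(A_2+A_1\)\\
        & \((E_7,1246)\) & \(\{3,5,7\}\) & \(3A_1\)\\
\hline
\(E_8\) & \((E_7,1267)\) & \(\{3,4,5,8\}\) & \(\varnothing,\ A_1,\ 2A_1,\ A_2,\ 3A_1,\ A_2+A_1,\ A_3,\ A_3+A_1\)\\
        & \((E_8,1278)\) & \(\{3,4,5,6\}\) & \(A_4\)\\
        & \((E_7,1236)\) & \(\{4,5,7,8\}\) & \(2A_2\)\\
        & \((E_7,1246)\) & \(\{3,5,7,8\}\) & \(A_2+2A_1\)\\
        & \((E_8,1467)\) & \(\{2,3,5,8\}\) & \(4A_1\)\\
\hline
\end{tabular}
\caption{The \(21\) arrangements \((E_r,T)\) with order dimension beyond rank.}
\label{tab:all}
\end{table}

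\begin{corollary}
\label{cor:growth}
Let \(g(n)\) be the largest dimension of a poset of regions of a crystallographic arrangement of rank \(n\), not necessarily irreducible. Then \(g(n)=\kappa n+O(1)\), where \(\kappa\geq5/4\) is the largest ratio of dimension to rank among the irreducible ones of rank at most eight.
\end{corollary}

\begin{proof}
In rank at most two, dimension equals rank. By Theorem~\ref{thm:classical} and the classification, only finitely many irreducible pairs \((\A,B)\) have ratio larger than \(1\), and all have rank at most eight. So the maximum \(\kappa\) exists, and \(\kappa\geq5/4\) by Theorem~\ref{thm:example}. The poset of regions of a product is the product of the posets of regions. Dimension is additive on products of posets with distinct least and greatest elements \cite{Trotter}. Hence \(g(n)\leq\kappa n\). Conversely, take as many copies of a maximizing pair as fit into rank \(n\), together with at most seven factors of rank one.
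\end{proof}

The computed bound \(\dim W(E_7)\geq10\) reported in \cite{Poliakova} gives \(\kappa\geq10/7\).

\end{document}
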